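\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\nb}{\overline{\mathfrak n}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\Nb}{\overline{\mathbf N}}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Rodrigues formul\ae\ for symmetry breaking differential operators on arbitrary flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clerc's Rodrigues formula for covariant bi-differential operators on a Jordan algebra is extended to every parabolic subgroup of a real semisimple Lie group, to vector bundles, and to the restriction to any closed subgroup. The normalizing factor is explicit, and it is best possible for line bundles. Away from the zeros of these factors, the formula gives all symmetry breaking differential operators.
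\end{abstract}

\section*{Introduction}

Let a Lie group $G$ act on a manifold, and let a subgroup $H$ preserve a submanifold. A \emph{symmetry breaking differential operator} (SBDO) is an $H$-equivariant differential operator from the sections of a $G$-bundle on the manifold to the sections of an $H$-bundle on the submanifold. The diagonal of $G\times G$ leads to the \emph{covariant bi-differential operators}, such as the Rankin--Cohen brackets.

For a simple real Jordan algebra of dimension $n$ and rank $r$, Clerc \cite{c} proved that the Rodrigues formula
\begin{equation}\label{clerc}
\det(\partial_\xi-\partial_\zeta)^k\big(\det\xi^{s+k}\det\zeta^{t+k}\big)=c^{(k)}_{s,t}(\xi,\zeta)\det\xi^s\det\zeta^t
\end{equation}
defines the symbols of bi-differential operators which are covariant for the scalar principal series of the conformal group. This formula is written on the Fourier side, so it needs an abelian nilradical. Its Laplace transform, with $\lambda=-s-\frac nr$ and $\mu=-t-\frac nr$, has the form
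\begin{multline}\label{laplace}
c^{(k)}_{s,t}(-\partial_x,-\partial_y)\big(\det x^\lambda\det y^\mu\big)\\
=b_k(\lambda)b_k(\mu)\det(x-y)^k\det x^{\lambda-k}\det y^{\mu-k}
\end{multline}
for a certain polynomial $b_k$. We show that \eqref{laplace} has a counterpart with no hypothesis on the parabolic subgroup, on the rank of the bundles, or on $H$.

Let $G$ be a real Lie group with semisimple Lie algebra and let $P=LN$ be a parabolic subgroup. Write $\g=\nb\oplus\fl\oplus\n$ for the complexified Lie algebra. Let $\bG$ be the simply connected group of $\g$, with subgroups $\Nb,\mathbf L,\bN$. Choose a Cartan subalgebra of $\fl$ and positive roots $\Phi_\fl^+\cup\Phi_\n$. Let $\rho$ be their half sum and let $\theta$ be the sum of the roots in $\Phi_\n$. Let $\X$ be the space of characters of $\fl$ and $\X^+$ the set of dominant integral ones.

Let $(\omega,V)$ be a finite-dimensional representation of $P$, trivial on $N$ and irreducible under $\fl$. The group $G$ acts by left translations on
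\[I(\omega)=\{\varphi\in C^\infty(G,V^*):\ \varphi(gq)=\varphi(g)\circ\omega(q)\text{ for }q\in P\}.\]
As an $\fl$-module, $V=V_\sigma\otimes\mathbb C_\lambda$ with $\lambda\in\X$. Here $V_\sigma$ has highest weight $\sigma$, and we require its lowest weight to be orthogonal to the simple roots in $\Phi_\n$. Thus $\sigma$ is integral, and line bundles correspond to $\sigma=0$. We fix $\sigma$, write $\sigma(l)$ for the action of $\mathbf L$ on $V_\sigma$, and let $\lambda$ vary. Near $1\in\bG$ put
\[f^\lambda(\bar nln)=l^\lambda,\qquad K_\lambda(\bar nln)=l^\lambda\sigma(l).\]
Elements of $U(\g)$ act as left-invariant differential operators. For $c=u\otimes v\in U(\nb)\otimes V$, we set $c\varphi=\langle u\varphi,v\rangle$ and $cK_\lambda=(uK_\lambda)v$.

Let $\cP$ be the space of polynomials on $\bN$. The group $P$ acts on $\cP\otimes V$ by
\[(l\cdot p)(n)=\omega(l)p(l^{-1}nl),\qquad (n'\cdot p)(n)=p(nn').\]
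If $\chi\in\X^+$ and $\sigma+\chi$ is dominant, let $F_{\sigma+\chi}$ be the space of regular maps $p:\bG\to V$ with $p(\bar nlg)=l^\chi\sigma(l)p(g)$. By the Borel--Weil theorem, it is the irreducible $\bG$-module of highest weight $\sigma+\chi$. Restriction to $\bN$ embeds it in $\cP\otimes V$.

We now define the normalizing factor. A \emph{wall} is a hyperplane
\[\Pi_{\alpha,m}=\{\lambda\in\X:\langle\lambda+\rho,\alpha^\vee\rangle=m\},\qquad\alpha\in\Phi_\n,\ m\in\mathbb Z.\]
Let $\ell_\Pi$ be the affine function vanishing on the wall $\Pi$ whose linear part is $1$ at $\theta$. Let $d$ and $d_\fl$ be the Weyl dimension polynomials of $\g$ and $\fl$, so that $d_\fl(\xi)=\prod_{\gamma\in\Phi_\fl^+}\langle\xi+\rho,\gamma^\vee\rangle/\langle\rho,\gamma^\vee\rangle$. Put
\begin{equation}\label{defe}
e(\Pi)=\sum_{(\alpha,m):\ m\ge1,\ \Pi_{\alpha,m}=\Pi}d_\fl(-m\alpha),
\end{equation}
\begin{equation}\label{defb}
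b_\chi=\prod_\Pi\ell_\Pi^{\,e(\Pi)-e(\Pi-\chi)},\qquad
b_{\sigma,\chi}(\lambda)=b_\chi(\lambda)\,\frac{d(\lambda)}{d(\lambda+\sigma)}.
\end{equation}
The product will be shown to be finite.

Finally, let $H$ be any closed subgroup of $G$ and let $Q=H\cap P$. For a finite-dimensional representation $W$ of $Q$, define $I_H(W)$ in the same way as $I(\omega)$. It is the space of sections of a bundle on the orbit $H/Q\subset G/P$. The \emph{degree} of an operator is its order, weighted by the natural grading of $\nb$ (see Section 1).

\begin{theorem}\label{main}
Let $\chi\in\X^+$ be such that $\sigma+\chi$ is dominant.
\smallskip

i) The function $b_{\sigma,\chi}$ is a polynomial. For each $p\in F_{\sigma+\chi}$ there is a unique polynomial map $\lambda\mapsto c^\chi_\lambda(p)\in U(\nb)\otimes V$ such that
\begin{equation}\label{rod}
c^\chi_\lambda(p)\,K_\lambda=b_{\sigma,\chi}(\lambda)\;p\;f^{\lambda-\chi}.
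\end{equation}

ii) Let $p:W\to\cP\otimes V$ be a $Q$-equivariant linear map with values in $F_{\sigma+\chi}$. Whatever the value of $\lambda$, the formula
\[\langle B\varphi,v\rangle=\big(c^\chi_\lambda(p(v))\,\varphi\big)\big|_H\qquad(v\in W)\]
defines an SBDO $B:I(\omega)\to I_H(W)$.
\smallskip

iii) Let $j\in\mathbb N$ satisfy $j\le\langle\sigma+\chi,\alpha^\vee\rangle$ for all simple $\alpha\in\Phi_\n$. Then ii) gives all SBDO of degree at most $j$, for all $W$, if and only if $b_{\sigma,\chi}(\lambda)\ne0$. In that case $B$ determines $p$.
\smallskip

iv) If $\sigma=0$, the linear map $c^\chi_\lambda$ is nonzero for every $\lambda$, and every polynomial which can replace $b_\chi$ in i) is a multiple of $b_\chi$. In general, the smallest polynomial which can replace $b_{\sigma,\chi}$ is $b_{\sigma,\chi}/R_\sigma$, where the polynomial $R_\sigma$ does not depend on $\chi$.
\end{theorem}

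The direct analogue of Clerc's operators exists whenever $\fl\oplus\n$ is conjugate to $\fl\oplus\nb$ under $\bG$. Let $w\in\bG$ represent the longest element of the Weyl group. Put $\chi^*=-w\chi$, and $\Delta^\lambda(x)=f^\lambda(wx)$ for $x\in\Nb$, with any branch of $f^\lambda$.

\begin{theorem}\label{bracket}
Under this assumption, let $\chi\in\X^+$ be fixed by $L$ (which is automatic if $G$ is connected or $\dim\X=1$).
\smallskip

i) There is a unique $c^\chi_{\lambda,\mu}\in U(\nb)\otimes U(\nb)$, polynomial in $(\lambda,\mu)$, such that
\begin{equation}\label{rod2}
c^\chi_{\lambda,\mu}\big(\Delta^\lambda(x)\Delta^\mu(y)\big)=b_\chi(\lambda)\,b_{\chi^*}(\mu)\,\Delta^\chi(xy^{-1})\,\Delta^{\lambda-\chi}(x)\,\Delta^{\mu-\chi^*}(y).
\end{equation}

ii) There is a character $\tau_\chi$ of $P$, with differential $-\chi-\chi^*$, such that
\[B^\chi_{\lambda,\mu}=\res\circ\,c^\chi_{\lambda,\mu}:\ I(\omega)\otimes I(\omega')\longrightarrow I(\omega\omega'\tau_\chi)\]
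is $G$-covariant for all characters $\omega,\omega'$ with differentials $\lambda,\mu$. Here $\res$ is the restriction to the diagonal.
\smallskip

iii) $B^\chi_{\lambda,\mu}\ne0$ unless $b_\chi(\lambda)=b_{\chi^*}(\mu)=0$. In particular its coefficients have no common factor. If $\langle\chi,\alpha^\vee\rangle>0$ for all $\alpha\in\Phi_\n$, then for every $(\lambda,\mu)$ only finitely many $B^{k\chi}_{\lambda,\mu}$, $k\in\mathbb N$, vanish.
\end{theorem}

For a Jordan algebra, parts i) and ii) give back Clerc's theorem. The argument has four stages, and the source operator comes last.
\medskip

\centerline{SYMBOLS AND THE SHAPOVALOV MAP}
\medskip
\centerline{POLES OF THE INVERSE MAP}
\medskip
\centerline{THE RODRIGUES FORMULA}
\medskip
\centerline{BRACKETS AND SOURCE OPERATORS}
\medskip

Source operators are constructed in \cite{bck} for Jordan algebras and in \cite{bck2} for differential forms. Nakahama \cite{n} has Rodrigues type formul\ae\ for Hermitian symmetric pairs, where the nilradical is again abelian. For non-abelian nilradicals, SBDO have been studied for particular pairs, for instance in \cite{fw,dl}.

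For generic $\lambda$, it is well known that intertwining operators are obtained by inverting the Shapovalov form (see \cite{es}). The maps $c^\chi_\lambda$ are normalized versions of the splitting operators of parabolic geometry \cite{cs}, which Kroeske \cite{kr} used to construct pairings outside a set of excluded weights. What the theorems add is a closed formula, with an explicit normalization, which remains valid at all singular parameters.

For a Borel subalgebra, $b_\chi$ is Kashiwara's $b$-function \cite{ka}. The link between $b$-functions and generalized Verma modules, developed by Gyoja \cite{g} and Kamita \cite{kam}, guided our choice of normalization. See also \cite{h} for differential operators on $\bG/[\mathbf P,\mathbf P]$ with $\mathbf P$ maximal. Our main tool is Jantzen's determinant formula \cite{j}.

Sections 1 to 4 follow the four stages, and Section 5 contains examples.

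Some questions are not settled here. We do not classify the SBDO at the zeros of $b_{\sigma,\chi}$, and we do not determine the exact zero set of $B^\chi_{\lambda,\mu}$. For $\sigma\neq0$, the polynomial $R_\sigma$ is expressed through lengths of Jantzen filtrations, for which we have no closed formula.

\section{Symbols and the Shapovalov map}

\subsection{Two families of modules}

Let $Z$ be the central element of $\fl$ on which every simple root in $\Phi_\n$ equals $1$. Conjugation gives an action of $Z$ on $U(\nb)$ and on $\cP$. The eigenspace for $-j$ is the part of \emph{degree} $j$, and $V$ is placed in degree $0$. The pairing $(u,p)\mapsto(up)(1)$ between $U(\n)$ and $\cP$ is perfect in each degree. Hence
\[h(j):=\dim U(\nb)_{\le j}=\dim\cP_{\le j}\sim\mathrm{const}\cdot j^{\dim\n}\qquad(j\to\infty).\]

\begin{lemma}\label{growth}
A nonzero graded $\nb$-submodule $M'$ of $U(\nb)\otimes V$ satisfies $\dim M'_{\le j}\ge(1-o(1))h(j)$.
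\end{lemma}
\begin{proof}
As $U(\nb)$ has no zero divisors, a nonzero homogeneous vector of degree $j_0$ generates a free submodule. So $\dim M'_{\le j}\ge h(j-j_0)$.
\end{proof}

Let $M(\lambda+\sigma)=U(\g)\otimes_{U(\fl\oplus\n)}V$ be the generalized Verma module, identified with $U(\nb)\otimes V$. Let $J(\lambda+\sigma)$ be the space of germs at $1$ of the functions $\bar nln\mapsto l^\lambda\sigma(l)p(n)$, $p\in\cP\otimes V$. It is a $\g$-module under left-invariant differentiation, and we identify it with $\cP\otimes V$. In these models $\g$ acts polynomially in $\lambda$. The action of $\nb$ on $M$ and the action of $\n$ on $J$ do not depend on $\lambda$.

The \emph{Shapovalov map}
\[S_{\lambda+\sigma}:M(\lambda+\sigma)\to J(\lambda+\sigma),\qquad c\mapsto cK_\lambda,\]
is a $\g$-homomorphism, polynomial in $\lambda$. It preserves the degree and is the identity in degree $0$. Fix a Chevalley anti-involution $u\mapsto{}^tu$ and a nondegenerate contravariant symmetric bilinear form on $V_\sigma$. The contravariant form of $M(\lambda+\sigma)$ is then
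\[(u\otimes v,c)=\big(v,({}^tu\,S_{\lambda+\sigma}c)(1)\big).\]
So in each degree its Gram matrix $\Sigma_{\lambda+\sigma}$ is the product of a constant invertible matrix and the matrix of $S_{\lambda+\sigma}$.

Jantzen's formula (\cite[Satz 2]{j}, see also \cite[Theorem 1]{oy}) states that the determinant of this form on the weight space $M(\Lambda)_\nu$ is, up to a nonzero constant,
\[\prod_{\alpha\in\Phi_\n}\prod_{m\ge1}\big(\langle\Lambda+\rho,\alpha^\vee\rangle-m\big)^{\Theta(\Lambda-m\alpha)_\nu}.\]
Here $\Theta(\xi)$ is the character of $U(\nb)$ times the virtual character of $\fl$ attached to $\xi$ by Weyl's formula, and the subscript denotes the coefficient of $e^\nu$.

Consequently $S_{\lambda+\sigma}$ is bijective when $\lambda$ lies on no wall. For $\sigma=0$, multiplying over the weights of degree at most $j$ gives
\begin{equation}\label{det}
\det S_\lambda|_{\le j}\doteq\prod_{\alpha\in\Phi_\n}\prod_{m\ge1}\big(\langle\lambda+\rho,\alpha^\vee\rangle-m\big)^{d_\fl(-m\alpha)\,h(j-m\alpha(Z))}.
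\end{equation}
The sign $\doteq$ always means equality up to a nonzero constant.

\begin{lemma}\label{low}
Suppose that $\sigma+\chi$ is dominant and that $j\le\langle\sigma+\chi,\alpha^\vee\rangle$ for all simple $\alpha\in\Phi_\n$. Then $S_{\sigma+\chi}$ is bijective in degrees $\le j$, and $F_{\sigma+\chi}\supset\cP_{\le j}\otimes V$.
\end{lemma}
\begin{proof}
The functions $K_\chi v$ are the $\bN$-fixed vectors of $F_{\sigma+\chi}$, so $S_{\sigma+\chi}$ is the quotient map onto $F_{\sigma+\chi}$. Its kernel is generated by the singular vectors $X_{-\alpha}^{\langle\sigma+\chi,\alpha^\vee\rangle+1}v^+$, where $\alpha\in\Phi_\n$ is simple and $v^+$ is the highest weight vector. The kernel therefore lies in degrees $>j$. Now compare dimensions.
\end{proof}

\subsection{The symbol of an SBDO}

The group $P$ acts on $M(\lambda+\sigma)$ by $q\cdot(u\otimes v)=\Ad(q)u\otimes\omega(q)v$. The map $S_{\lambda+\sigma}$ is $P$-equivariant. For $N$ this follows from $\n$-equivariance, and for $L$ from the identity $K_\lambda(lgl^{-1})=\omega(l)K_\lambda(g)\omega(l)^{-1}$.

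By a differential operator $I(\omega)\to I_H(W)$ we mean a map which is locally a differential operator on $G/P$ followed by restriction to $H/Q$. We need the duality theorem of Kobayashi and Pevzner \cite{kp}.

\begin{proposition}\label{dual}
The formula $\langle B\varphi,v\rangle=(c(v)\varphi)|_H$ is a bijection between the SBDO $B:I(\omega)\to I_H(W)$ and the maps $c\in\Hom_Q(W,M(\lambda+\sigma))$.
\end{proposition}
\begin{proof}
The functionals $\varphi\mapsto(c\varphi)(1)$ identify $M(\lambda+\sigma)$ with the linear forms depending on a finite jet at the base point. An $H$-equivariant $B$ is determined by $\varphi\mapsto B\varphi(1)$, so it has the stated form for a unique linear map $c$. Since $(c\varphi)(gq)=((q\cdot c)\varphi)(g)$, this formula takes values in $I_H(W)$ exactly when $c$ is $Q$-equivariant.
\end{proof}

We call $c$ the \emph{symbol} of $B$. The \emph{degree} of $B$ is the largest degree occurring in $c(W)$.

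\section{The poles of the inverse map}

Fix $\lambda\in\X$ and put $\lambda_t=\lambda+t\theta$. Since $\langle\theta,\alpha^\vee\rangle>0$ for $\alpha\in\Phi_\n$, this line is transverse to all walls, and $\lambda_t$ lies on no wall for small $t\ne0$.

The \emph{pole order} of a family $A_t$ of graded maps, rational in $t$ in each degree, is the least integer $a$ such that $t^aA_t$ is regular at $t=0$ in all degrees. It is $\infty$ if there is no such integer. When it is finite, the value of $t^aA_t$ at $0$ is nonzero. Let $e(\lambda+\sigma)\ge0$ be the pole order of $S_{\lambda_t+\sigma}^{-1}$.

\begin{proposition}\label{length}
For every $\lambda\in\X$, $\ e(\lambda)=\sum_{\Pi\ni\lambda}e(\Pi)$.
\end{proposition}
\begin{proof}
Let $M^i$ be the set of values at $0$ of those $u_t\in U(\nb)[t]$ for which $S_{\lambda_t}u_t\in t^i\cP[t]$. The $M^i$ are graded submodules of $M(\lambda)$, and they form its Jantzen filtration. Put $S_{\lambda_t}$ in Smith normal form in each degree. This shows that $e(\lambda)$ is the number of $i\ge1$ with $M^i\neq0$, and that
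\[\sum_{i\ge1}\dim M^i_{\le j}=\ord_{t=0}\det S_{\lambda_t}|_{\le j}.\]
Divide by $h(j)$ and let $j\to\infty$. By \eqref{det}, the right side tends to $\sum_{\Pi\ni\lambda}e(\Pi)$. By Lemma \ref{growth}, $\dim M^i_{\le j}/h(j)\to1$ for each nonzero $M^i$. So only finitely many $M^i$ are nonzero, and their number is the stated sum.
\end{proof}

Thus
\[T_\lambda=\big(t^{e(\lambda)}S_{\lambda_t}^{-1}\big)\big|_{t=0}:J(\lambda)\to M(\lambda)\]
is a nonzero graded $\g$-homomorphism. Lemma \ref{growth}, applied to its image, gives
\begin{equation}\label{small}
\dim(\ker T_\lambda)_{\le j}=\dim(\operatorname{coker}T_\lambda)_{\le j}=o(h(j)).
\end{equation}

\begin{proposition}\label{key}
Let $\chi\in\X^+$ with $\sigma+\chi$ dominant. Then $e(\lambda+\sigma)$ is finite, and the restriction of $S_{\lambda_t+\sigma}^{-1}$ to $F_{\sigma+\chi}$ has pole order exactly $e(\lambda+\sigma)-e(\lambda-\chi)$.
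\end{proposition}
\begin{proof}
Write $F=F_{\sigma+\chi}$ and $\kappa=\lambda-\chi$. Let $a$ be the pole order of the restriction. It is finite because $\dim F<\infty$. Multiplication of functions is a $\g$-homomorphism
\[\mathbf m:F\otimes J(\kappa_t)\to J(\lambda_t+\sigma).\]
In our models it is the product $F\otimes\cP\to\cP\otimes V$. It is therefore independent of $t$, and it is onto because $F$ contains the constants. Consider the graded $\g$-homomorphism
\[A_t=S_{\lambda_t+\sigma}^{-1}\circ\mathbf m\circ(1\otimes S_{\kappa_t}):\ F\otimes M(\kappa_t)\to M(\lambda_t+\sigma).\]
It satisfies $A_t(p\otimes1)=S^{-1}_{\lambda_t+\sigma}p$. The subspace $F\otimes1$ generates the source over $U(\nb)$, and both actions of $\nb$ are independent of $t$. Hence $A_t$ has pole order $a$. Let $A\ne0$ be the value of $t^aA_t$ at $0$. The family
\[t^{a+e(\kappa)}S_{\lambda_t+\sigma}^{-1}\circ\mathbf m=(t^aA_t)\circ\big(1\otimes t^{e(\kappa)}S_{\kappa_t}^{-1}\big)\]
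is regular at $0$, with value $A\circ(1\otimes T_\kappa)$.

Suppose that this value is zero. Then $A$ factors through $F\otimes\operatorname{coker}T_\kappa$. By \eqref{small}, its image has dimension $o(h(j))$ in degrees $\le j$, which contradicts Lemma \ref{growth}. So the value is nonzero. As $\mathbf m$ is constant and onto, $e(\lambda+\sigma)=a+e(\kappa)$.
\end{proof}

The next result compares vector bundles with line bundles. Its proof is a trace computation of the kind used in the translation principle.

\begin{proposition}\label{compare}
For every $\lambda\in\X$,
\[e(\lambda+\sigma)\le e(\lambda)+\ord_{t=0}\frac{d(\lambda_t)}{d(\lambda_t+\sigma)}.\]
\end{proposition}
\begin{proof}
By our normalization, the lowest weight of $V_\sigma$ is antidominant for $\g$. Let $E$ be the irreducible finite-dimensional $\g$-module with this lowest weight. Give $E$ a nondegenerate contravariant form, with Gram matrix $\Sigma_E$, and give $E^*$ the dual form.

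We have $(E^*)^\n\simeq V_\sigma^*$. The canonical element $\iota_0$ of $V_\sigma^*\otimes V\subset E^*\otimes M(\lambda+\sigma)$ is killed by $\n$ and transforms under $\fl$ by $\lambda$. Its square $(\iota_0,\iota_0)$ is a nonzero multiple of $\dim V$, independent of $\lambda$. It defines a homomorphism $\iota$, and by contraction a homomorphism $\pi$:
\[\iota:M(\lambda)\to E^*\otimes M(\lambda+\sigma),\qquad\pi:E\otimes M(\lambda)\to M(\lambda+\sigma).\]
Their matrices do not depend on $\lambda$, since they are determined by the action of $\nb$. For $\lambda$ on no wall, the adjoint $\pi^*$ exists. Then $\pi\pi^*$ is an endomorphism of a highest weight module, hence a scalar $\gamma(\lambda)$. In matrices,
\begin{equation}\label{gram}
\pi\,(\Sigma_E\otimes\Sigma_\lambda)^{-1}\,\pi^{\mathsf T}=\gamma(\lambda)\,\Sigma_{\lambda+\sigma}^{-1}.
\end{equation}
The degree $0$ part of this identity shows that $\gamma$ is rational. It also shows that $\gamma$ is computed from $\Sigma_\lambda$ in a bounded range of degrees $\le j_0$.

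Now take $\lambda\in\X^+$ with all coordinates large. By Lemma \ref{low}, the quotient map $M(\lambda)\to F_\lambda$ is bijective in degrees $\le j_0$. The highest weight vector $\iota_0$ generates a copy of $F_\lambda$ in the finite-dimensional module $E^*\otimes F_{\lambda+\sigma}$. So $\iota$ and $\pi$ descend to
\[\bar\iota:F_\lambda\to E^*\otimes F_{\lambda+\sigma},\qquad\bar\pi:E\otimes F_\lambda\to F_{\lambda+\sigma}.\]
By Schur's lemma $\bar\pi\bar\pi^*$ and $\bar\iota^*\bar\iota$ are scalars. Evaluation in degree $0$ shows that they are $\gamma(\lambda)$ and $(\iota_0,\iota_0)$. Their traces are equal, since both are the square of the same tensor in $E^*\otimes F_\lambda^*\otimes F_{\lambda+\sigma}$. Hence
\[\gamma(\lambda)\,d(\lambda+\sigma)=(\iota_0,\iota_0)\,d(\lambda).\]
These $\lambda$ are Zariski dense, so this is an identity of rational functions. Along the line $\lambda_t$ through an arbitrary $\lambda$, the left side of \eqref{gram} has pole order at most $e(\lambda)$. The inequality follows.
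\end{proof}

\section{The Rodrigues formula}

\begin{proposition}\label{bfun}
The product defining $b_\chi$ is finite and has nonnegative exponents. For all $\lambda\in\X$ and $\chi,\chi'\in\X^+$,
\begin{equation}\label{ordb}
\ord_{t=0}b_\chi(\lambda_t)=e(\lambda)-e(\lambda-\chi),\qquad b_{\chi+\chi'}(\lambda)=b_\chi(\lambda)\,b_{\chi'}(\lambda-\chi).
\end{equation}
\end{proposition}
\begin{proof}
The rational map $\lambda\mapsto S_\lambda^{-1}|_{F_\chi}$ has poles along finitely many walls, and it is the identity in degree $0$. Take a generic point of a wall $\Pi$, lying on no other wall. Propositions \ref{length} and \ref{key} show that the order of the pole along $\Pi$ is $e(\Pi)-e(\Pi-\chi)$. This proves the first assertion. The first identity follows from Proposition \ref{length}, and the second from $\ell_\Pi(\lambda-\chi)=\ell_{\Pi+\chi}(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
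\emph{i)} The element of $J(\lambda+\sigma)$ which corresponds to $p\in F_{\sigma+\chi}$ is $pf^{\lambda-\chi}$. So, off the walls, \eqref{rod} is equivalent to
\begin{equation}\label{defc}
c^\chi_\lambda=b_{\sigma,\chi}(\lambda)\,S_{\lambda+\sigma}^{-1}\big|_{F_{\sigma+\chi}}.
\end{equation}
This proves uniqueness. The right side is rational, and its poles can only lie on walls. By \eqref{ordb} and Proposition \ref{compare},
\[\ord_{t=0}b_{\sigma,\chi}(\lambda_t)\ge e(\lambda+\sigma)-e(\lambda-\chi).\]
By Proposition \ref{key}, the map \eqref{defc} is thus regular on every line $\lambda_t$. These lines are transverse to the walls, so it has no pole and is a polynomial. In degree $0$ it is the scalar $b_{\sigma,\chi}(\lambda)$, which is therefore a polynomial too. By continuity \eqref{rod} holds for all $\lambda$.

\emph{ii)} Twist $\omega$ and $W$ by the character $|\det\Ad(q)|_\n|^t$, whose differential is $t\theta$. The map $p$ remains $Q$-equivariant. For small $t\neq0$, $S_{\lambda_t+\sigma}$ is a $P$-equivariant bijection, so $c^\chi_{\lambda_t}\circ p$ is $Q$-equivariant. Let $t\to0$ and apply Proposition \ref{dual}.

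\emph{iii)} Suppose that $b_{\sigma,\chi}(\lambda)\ne0$. Since $S_{\lambda+\sigma}\circ c^\chi_\lambda$ is multiplication by $b_{\sigma,\chi}(\lambda)$, the map $c^\chi_\lambda$ is injective. By Lemma \ref{low}, it also follows that $S_{\lambda+\sigma}$ is bijective in degrees $\le j$. Let $c$ be the symbol of an SBDO of degree at most $j$. Then $p=b_{\sigma,\chi}(\lambda)^{-1}S_{\lambda+\sigma}\circ c$ is $Q$-equivariant, takes values in $F_{\sigma+\chi}$, and satisfies $c^\chi_\lambda\circ p=c$.

If $b_{\sigma,\chi}(\lambda)=0$, then $c^\chi_\lambda$ vanishes in degree $0$. The operator $\varphi\mapsto\varphi|_H$ is then not obtained.

\emph{iv)} For $\sigma=0$, the order of $b_\chi(\lambda_t)$ equals the pole order in Proposition \ref{key}, at every $\lambda$. So $c^\chi_\lambda\ne0$ everywhere, and $b_\chi$ is the least common denominator of the entries of $S_\lambda^{-1}|_{F_\chi}$.

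For general $\sigma$, let $b^{\min}_{\sigma,\chi}$ be the least common denominator of $S_{\lambda+\sigma}^{-1}|_{F_{\sigma+\chi}}$. Given a wall $\Pi$, choose $\lambda\in\Pi$ on no other wall and generic for all the countably many $\chi$. The exponent of $\ell_\Pi$ in $b^{\min}_{\sigma,\chi}$ is $e(\lambda+\sigma)-e(\lambda-\chi)$. Its exponent in $R_\sigma=b_{\sigma,\chi}/b^{\min}_{\sigma,\chi}$ is therefore
\[e(\lambda)+\ord_{t=0}\frac{d(\lambda_t)}{d(\lambda_t+\sigma)}-e(\lambda+\sigma),\]
which does not involve $\chi$.
\end{proof}

The following lemma makes \eqref{defb} a finite computation. For a wall $\Pi$, let $\Psi$ be the set of $\alpha\in\Phi_\n$ such that $\Pi=\Pi_{\alpha,m_\alpha}$ for some $m_\alpha\in\mathbb Z$. The wall $\Pi-\chi$ has the same set $\Psi$.

\begin{lemma}\label{period}
The sum $C=\sum_{\alpha\in\Psi}d_\fl(-m_\alpha\alpha)$ depends only on $\Psi$. Hence $\Pi$ contributes to $b_\chi$ only if $m_\alpha\ge1$ for some $\alpha\in\Psi$ and $m_\beta\le\langle\chi,\beta^\vee\rangle$ for some $\beta\in\Psi$.
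\end{lemma}
\begin{proof}
Let $\delta(\xi)=d_\fl(\xi-\rho)$. The set $\Psi$ is stable under the Weyl group of $\fl$. So $\sum_{\alpha\in\Psi}\delta\circ s_\alpha$ is skew under this group. It is homogeneous of the same degree as $\delta$, hence a constant multiple of $\delta$. Evaluation at $\lambda+\rho$, for $\lambda\in\Pi$, shows that the constant is $C$. If the stated condition fails, then $e(\Pi)$ and $e(\Pi-\chi)$ are both $0$ or both $C$.
\end{proof}

\section{The covariant bi-differential operators}

\subsection{The brackets}

For a product of groups, $b_{\sigma,\chi}$ is the product of the factors and $c^\chi_\lambda$ is the tensor product of the maps. Apply Theorem \ref{main} to the diagonal of $G^m$. The polynomials on $\bN^m$ which are invariant under the diagonal of $N$ are the polynomials in $n_1n_m^{-1},\dots,n_{m-1}n_m^{-1}$. So, if $N$ acts trivially on $W$, each element of
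\[\Hom_L\big(W,\ \cP^{\otimes(m-1)}\otimes V_1\otimes\dots\otimes V_m\big)\]
gives a covariant $m$-differential operator once the $\chi_i$ are large enough. All such operators arise in this way when the factors $b_{\sigma_i,\chi_i}(\lambda_i)$ are nonzero. The brackets come from a distinguished choice with $m=2$.

\begin{proof}[Proof of Theorem \ref{bracket}]
Conjugation by $w$ preserves $\mathbf L$ and exchanges $\bN$ and $\Nb$. Hence
\[p_\chi(g,g')=f^\chi(gg'^{-1}w)\]
belongs to $F_\chi\otimes F_{\chi^*}$. It is nonzero and invariant under diagonal right translations. Put $c^\chi_{\lambda,\mu}=(c^\chi_\lambda\otimes c^{\chi^*}_\mu)(p_\chi)$.

\emph{i)} After division by $f^\lambda\otimes f^\mu$, formula \eqref{rod} for $p_\chi$ is an identity between rational functions on $\bG\times\bG$. These functions are left invariant under $\Nb\mathbf L\times\Nb\mathbf L$. As $\Nb\mathbf Lw\Nb$ is dense in $\bG$, the identity is equivalent to its restriction to $w\Nb\times w\Nb$. This restriction is \eqref{rod2}.

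\emph{ii)} The $\Nb$-fixed vectors of $F_\chi$ form a line, spanned by $v^-(g)=f^\chi(gw)$. For $l\in L$, the automorphism $\Ad(l)$ lifts to $\bG$. It preserves $F_\chi$, because it fixes $\chi$, and so it preserves this line. Define $\tau_\chi$ by $v^-(l^{-1}nl)=\tau_\chi(l)v^-(n)$, and extend it trivially on $N$. Its differential is $-\chi-\chi^*$. Since $p_\chi(n,n')=v^-(nn'^{-1})$, the diagonal of $P$ acts on $p_\chi$ by $\omega\omega'\tau_\chi$. Now apply Theorem \ref{main} ii).

\emph{iii)} The kernel of $c^\chi_\lambda$ is an $\n$-submodule of $F_\chi=U(\n)v^-$. It is proper by Theorem \ref{main} iv). Hence
\begin{equation}\label{nonzero}
c^\chi_\lambda(v^-)\ne0\quad\text{for every }\lambda.
\end{equation}
The part of $c^\chi_{\lambda,\mu}$ of degree $0$ in the second variable is $b_{\chi^*}(\mu)\,c^\chi_\lambda(v^-)\otimes1$. So $c^\chi_{\lambda,\mu}\ne0$ when $b_{\chi^*}(\mu)\ne0$. The vector $p_\chi(1,\cdot)$ spans the $\Nb$-fixed line of $F_{\chi^*}$, so the same argument applies when $b_\chi(\lambda)\ne0$.

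Finally, let $\chi$ be positive on $\Phi_\n$ and fix $(\lambda,\mu)$. For large $k$, Proposition \ref{length} gives $e(\lambda-k\chi)=0$. By \eqref{ordb}, $c^{k\chi}_\lambda$ is then a nonzero multiple of $T_\lambda|_{F_{k\chi}}$. The degrees in $F_{k\chi}$ are at most $k(\chi+\chi^*)(Z)$. So by \eqref{small} the kernel of $c^{k\chi}_\lambda$ has dimension $o(k^{\dim\n})$, and the same holds for $c^{k\chi^*}_\mu$.

By Schur's lemma, the invariant tensor $p_{k\chi}$ has rank $d(k\chi)$, which is a polynomial in $k$ of degree $\dim\n$. The rank of $c^{k\chi}_{\lambda,\mu}$ is at least $d(k\chi)$ minus the dimensions of the two kernels. It is therefore positive for large $k$.
\end{proof}

\subsection{The source operator}

Assume in addition that $G$ is a real form contained in $\bG$, and let $\omega$ be a character. For $v\in F_\chi$ put
\[(D_v\varphi)(g)=\big(c^\chi_\lambda(g^{-1}v)\,\varphi\big)(g).\]
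An element $q\in P$ acts on $F_\chi\subset\cP\otimes V$ as $\omega(q)q^{-\chi}$ times right translation. As $c^\chi_\lambda$ is $P$-equivariant, $D_v$ maps $I(\omega)$ to $I(\omega q^{-\chi})$. Conjugation by $g\in G$ transforms $D_v$ into $D_{gv}$. Write $p_\chi=\sum_i v_i\otimes v_i'$ and set
\[E^\chi_{\lambda,\mu}=\sum_iD_{v_i}\otimes D_{v_i'}.\]
This is a $G$-covariant differential operator on $G/P\times G/P$, polynomial in $(\lambda,\mu)$, which shifts the parameters by $(-\chi,-\chi^*)$.

\begin{proposition}
For every $k\ge1$,
\[B^{k\chi}_{\lambda,\mu}=\res\circ E^\chi_{\lambda-(k-1)\chi,\,\mu-(k-1)\chi^*}\circ\dots\circ E^\chi_{\lambda,\mu}.\]
\end{proposition}
\begin{proof}
The operators $D_v$ act on local sections for every $\lambda\in\X$. By \eqref{rod}, $D_v$ maps the local section $g\mapsto f^\lambda(g_0g)$ to $b_\chi(\lambda)\,v(g_0)\,f^{\lambda-\chi}(g_0g)$. By \eqref{ordb}, the operators $D_{v'}D_v$ and $D_{v'v}$ agree on these sections, for any $v'\in F_{\chi'}$.

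Fix $g$ and let $g_0$ vary near $g^{-1}$. We find that the symbol at $g$ of the difference lies in $\ker S_\lambda$. It vanishes for generic $\lambda$, hence for all $\lambda$. Since $p_\chi^k=p_{k\chi}$, the composition of the $k$ source operators is $E^{k\chi}_{\lambda,\mu}$. The invariance of $p_{k\chi}$ gives $\res\circ E^{k\chi}_{\lambda,\mu}=B^{k\chi}_{\lambda,\mu}$.
\end{proof}

\section{Some examples}

When $\dim\X=1$, we write $\varpi$ for the generator of $\X^+$ and identify $\lambda\varpi$ with $\lambda$. We also put $[x]_m=x(x-1)\cdots(x-m+1)$.

\subsection{Jordan algebras}

Let $\nb$ be a simple complex Jordan algebra of rank $r$ and dimension $n=r+ar(r-1)/2$. Then $\Delta^\varpi\doteq\det$, and $v^-$ is a nonzero constant on $w\Nb$. Compare \eqref{rod} for $p=v^-$ with the Cayley identity \cite[Chapter VII]{fk}
\[\det(\partial)\det x^\lambda=\beta(\lambda)\det x^{\lambda-1},\qquad\beta(\lambda)=\prod_{i=0}^{r-1}\Big(\lambda+\frac{ia}2\Big).\]
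This gives $c^\varpi_\lambda(v^-)\doteq(b_\varpi/\beta)(\lambda)\det(\partial)$. The left side is polynomial in $\lambda$, and it never vanishes by \eqref{nonzero}. So $b_\varpi\doteq\beta$, and
\[b_{k\varpi}(\lambda)\doteq b_k(\lambda):=\beta(\lambda)\beta(\lambda-1)\cdots\beta(\lambda-k+1).\]
Thus \eqref{rod2} is \eqref{laplace}. Let $\Omega$ be the symmetric cone of the Euclidean real form. For large $s$ and $\lambda=-s-\frac nr$, one has (loc.\ cit.)
\[\int_\Omega e^{-(x,\xi)}\det\xi^s\,d\xi=\Gamma_\Omega(-\lambda)\det x^\lambda,\qquad\frac{\Gamma_\Omega(k-\lambda)}{\Gamma_\Omega(-\lambda)}=(-1)^{rk}b_k(\lambda).\]
Integration by parts and the injectivity of the Laplace transform show that \eqref{laplace} is equivalent to \eqref{clerc}. We recover the theorem of \cite{c}, whose parameters $\lambda,\mu$ are the opposites of ours. For a complex Jordan algebra regarded as a real one, take the product of two copies.

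\subsection{Flag manifolds of type $A$ and the CR sphere}

Let $\g$ be of type $A$ and let $\fl$ have blocks of sizes $n_1,\dots,n_s$. Write $\lambda_i,\chi_i$ for the values of $\lambda,\chi$ on the $i$-th block. Then
\[b_\chi(\lambda)\doteq\prod_{i<j}\ \prod_{k=0}^{\min(n_i,n_j)-1}\big[\lambda_i-\lambda_j+n_{i+1}+\dots+n_{j-1}+k\big]_{\chi_i-\chi_j}.\]

To see this, consider a wall attached to the blocks $i<j$. Up to a common shift, the entries of $\lambda+\rho$ in these blocks form two intervals of integers $A$ and $A'$, and $\Psi$ is indexed by $A\times A'$. In Lemma \ref{period}, a pair $(u,u)$ contributes $1$. A pair $(u,u')$ with $u\ne u'$ contributes $0$ unless $u\notin A'$ and $u'\notin A$. Taking one interval inside the other gives $C=\min(n_i,n_j)$. The difference $u-u'$ has constant sign on $(A\setminus A')\times(A'\setminus A)$. So $e(\Pi)=C-|A\cap A'|$ if this sign is positive, and $e(\Pi)=0$ otherwise. This gives the formula.

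The CR sphere, with $G=SU(n+1,1)$, corresponds to the blocks $(1,n,1)$. Write
\[x=\begin{pmatrix}1&0&0\\u&1_n&0\\t&v&1\end{pmatrix}\in\Nb,\qquad X_j=\partial_{u_j}+v_j\partial_t,\quad Y_j=\partial_{v_j},\quad T=\partial_t.\]
Up to constants, the fundamental weights $\varpi_1,\varpi_{n+1}$ give $\Delta_1=t$ and $\Delta_2=vu-t$. For $y=(u',v',t')$ one has $\Delta_1(xy^{-1})=\Delta_1(x)+\Delta_2(y)-vu'$.

Let $(\lambda_1,\lambda_2)$ and $(\mu_1,\mu_2)$ now denote the coordinates in this basis of $\X$. Put $a=\lambda_1+\lambda_2+n$ and $a'=\mu_1+\mu_2+n$, so that $b_{\varpi_1}(\lambda)\doteq\lambda_1a$ and $b_{\varpi_{n+1}}(\mu)\doteq\mu_2a'$. Differentiation gives
\begin{align*}
X_j\Delta^\lambda&=\lambda_1v_j\Delta^\lambda/\Delta_1,&\big(\textstyle\sum_jY_jX_j+\lambda_1T\big)\Delta^\lambda&=\lambda_1a\,\Delta^\lambda/\Delta_1,\\
Y_j\Delta^\mu&=\mu_2u_j\Delta^\mu/\Delta_2,&\big(\textstyle\sum_jX_jY_j-\mu_2T\big)\Delta^\mu&=\mu_2a'\Delta^\mu/\Delta_2.
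\end{align*}
So the first bracket on the CR sphere has the symbol
\begin{multline*}
c^{\varpi_1}_{\lambda,\mu}\doteq\mu_2a'\Big(\sum_jY_jX_j+\lambda_1T\Big)\otimes1-aa'\sum_jX_j\otimes Y_j\\
+\lambda_1a\;1\otimes\Big(\sum_jX_jY_j-\mu_2T\Big).
\end{multline*}

\subsection{The Heisenberg parabolic subgroup of $G_2$}

For the five roots of $\n$, the numbers $m=\langle\lambda+\rho,\alpha^\vee\rangle$ are
\[\lambda+1,\quad3\lambda+4,\quad3\lambda+5,\quad\lambda+2,\quad2\lambda+3.\]
The corresponding values of $d_\fl(-m\alpha)$ are $1+3m$, $1+m$, $1-m$, $1-3m$ and $1$. By \eqref{defe}, $e(\lambda)=1$ on $\{0,-\frac13,-\frac12,-\frac23\}+\mathbb N$, and $e(\lambda)=0$ elsewhere. Hence
\[b_\varpi(\lambda)\doteq\lambda(2\lambda+1)(3\lambda+1)(3\lambda+2).\]

\subsection{Forms and spinors on the sphere}

Let $G=\mathrm{Spin}_0(n+1,1)$ with $n\ge3$. Here
\[b_\varpi(\lambda)\doteq\lambda(2\lambda+n-2),\qquad d(\lambda)\doteq(2\lambda+n)[\lambda+n-1]_{n-1}.\]
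For $i$-forms with $1\le i<n/2$, the smallest admissible $\chi$ is $2\varpi$. Weyl's formula gives
\[d(\lambda+\sigma)\doteq\frac{(2\lambda+n-2)\,[\lambda+n-1]_{n+1}}{(\lambda+i-1)(\lambda+n-i-1)},\]
so that
\[b_{\sigma,2\varpi}(\lambda)\doteq(2\lambda+n)(2\lambda+n-4)(\lambda+i-1)(\lambda+n-i-1).\]

For spinors, $d(\lambda+\sigma)\doteq[\lambda+n-1]_n$ and $b_{\sigma,\varpi}(\lambda)\doteq(2\lambda+n)(2\lambda+n-2)$. In this case $F_{\sigma+\varpi}$ is the sum of $V$ and one irreducible $\fl$-module of degree $1$. The latter occurs only once in $\nb\otimes V$, so $S_{\lambda+\sigma}$ acts on it by an affine function of $\lambda$. The least common denominator thus has degree at most $1$. This shows that $R_\sigma$ need not be constant when $\sigma\ne0$.

\end{document}
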